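\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\dR}{d^{\mathrm{RoCK}}}
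\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dil}{dil}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Skew Specht modules and Fock space]{Simple heads of skew Specht modules\\ via a dimension count in Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Muth, Nicewicz, Speyer and Sutton proved that, for any convex preorder in affine type A, each simple KLR module is the head of an explicit skew Specht module, which is filtered by proper standard modules with RoCK decomposition numbers as multiplicities. We give a short proof. The main step shows that, for every partition $\lambda$ with $e$-core $\rho$, the modules $S^\lambda$ and $S^{\lambda/\rho}$ have the same submodule lattice. This needs no RoCK hypothesis, and follows from the Mackey theorem and a dimension count based on the Heisenberg commutation relations. The proof uses no cuspidal tilings, no Gelfand--Graev words, and no cellular bases of skew cyclotomic algebras.
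\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the main results of Muth, Nicewicz, Speyer and Sutton \cite[Theorems A and B]{MNSS}, which realize the simple modules for Khovanov--Lauda--Rouquier (KLR) algebras of affine type A as heads of skew Specht modules. As in that paper, the field and the convex preorder are arbitrary.

\subsection{Cuspidal systems}\label{ss:cusp}
Fix an integer $e\geq 2$ and a field $\Bbbk$. Let $I=\{\alpha_0,\dots,\alpha_{e-1}\}$ be the simple roots of type $\mathtt{A}^{(1)}_{e-1}$, with subscripts read modulo $e$, and let $\delta$ be their sum. The positive roots are the elements
\[
\alpha(x,y]:=\alpha_{x+1}+\alpha_{x+2}+\dots+\alpha_y\qquad (x<y\text{ in }\ZZ).
\]
The multiples of $\delta$ are \emph{imaginary}, and the others are \emph{real}. We fix a \emph{convex preorder} $\succeq$. This is a total preorder on the positive roots in which $\beta+\gamma$ lies weakly between $\beta$ and $\gamma$ whenever it is a root, and two distinct roots are equivalent exactly when both are imaginary.

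Let $R_\omega$ be the KLR algebra over $\Bbbk$ attached to $\omega\in\ZZ_{\geq0}I$ \cite{KL,Rou}, with the standard parameters used in \cite{KMR,MNSS}. Our modules are graded and finite-dimensional. We write $\approx$ for isomorphism up to grading shift, and we ignore shifts when counting multiplicities. Each real root $\beta$ has a simple \emph{cuspidal} $R_\beta$-module $L(\beta)$. The simple \emph{semicuspidal} $R_{d\delta}$-modules are equinumerous with the $(e-1)$-multipartitions $\bnu=(\nu^{(1)}\mid\dots\mid\nu^{(e-1)})$ of $d$, so they may be labeled $L(\bnu)$; see \S\ref{ss:class}.

A \emph{Kostant partition} of $\omega$ is an expression $\omega=d\delta+\sum_jK_j\beta_j$, with $d\geq0$, $K_j>0$ and the $\beta_j$ distinct real roots. We record it as
\begin{equation}\label{eq:K}
\bK=(\beta_1^{K_1}\mid\dots\mid\beta_s^{K_s}\mid\delta^d\mid\beta_{s+1}^{K_{s+1}}\mid\dots\mid\beta_t^{K_t}),
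\end{equation}
with the roots in decreasing order. An $R_{d\delta}$-module $N$ gives a module
\[
N_{\bK}:=L(\beta_1)^{\circ K_1}\boxtimes\dots\boxtimes L(\beta_s)^{\circ K_s}\boxtimes N\boxtimes L(\beta_{s+1})^{\circ K_{s+1}}\boxtimes\dots\boxtimes L(\beta_t)^{\circ K_t}
\]
for the corresponding parabolic subalgebra of $R_\omega$, where $\circ$ is the induction product. A \emph{root partition} of $\omega$ is a pair $\pi=(\bK,\bnu)$, with $\bnu$ an $(e-1)$-multipartition of $d$. The \emph{proper standard module} $\bar\Delta(\pi)\approx\Ind_{\bK}L(\bnu)_{\bK}$ has a simple head $L(\pi)$, and each simple $R_\omega$-module arises once in this way.

Write $\bK>_{\rm b}\bK'$ if $\bK\neq\bK'$ and $\bK$ has the greater multiplicity at both the largest and the smallest root where the two differ. Write $(\bK,\bnu)\geq_{\rm bd}(\bK',\bmu)$ if either $\bK>_{\rm b}\bK'$, or $\bK=\bK'$ and $\bnu\trianglerighteq\bmu$ in the dominance order.

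\subsection{Simple modules as heads of skew Specht modules}\label{ss:main}
A skew diagram $\tau$ of content $\omega$, or a tuple of skew diagrams of total content $\omega$, has a skew Specht $R_\omega$-module $S^\tau$ \cite{KMR,Muth}. For each real root $\beta$, a ribbon $\zeta(\beta)$ with $S^{\zeta(\beta)}\approx L(\beta)$ was constructed in \cite{ADMPSS}. The imaginary counterpart is the diagram $\zeta(\bnu)$ obtained by replacing each node of $\nu^{(a)}$ with a ribbon $\zeta_a$ of content $\delta$. Listing these diagrams in the order \eqref{eq:K} gives the diagram $\zeta(\pi)$. We recall the definitions in \S\ref{ss:zeta}.

In a level one RoCK block of weight $d$ adapted to $\succeq$, the simple modules are $D^{\lambda(\bmu)}$ for certain partitions $\lambda(\bmu)$ indexed by the $(e-1)$-multipartitions of $d$; see \S\ref{ss:rock}. Put
\begin{equation}\label{eq:dR}
\dR_{\bnu,\bmu}:=[S^{\lambda(\bnu)}:D^{\lambda(\bmu)}],
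\end{equation}
with the value $1$ when $d=0$. The next two theorems are due to \cite{MNSS}, and carry the same letters there. The first settled a conjecture from \cite{ADMPSS}.

\begin{ThmA}
Let $d\geq1$, and let $\bnu,\bmu$ range over the $(e-1)$-multipartitions of $d$.
\begin{enumerate}
\item The $R_{d\delta}$-module $S^{\zeta(\bnu)}$ is semicuspidal and has a simple head. In particular it is indecomposable.
\item Up to shift, each simple semicuspidal $R_{d\delta}$-module is the head of exactly one $S^{\zeta(\bnu)}$. As in \cite{MNSS}, we fix the labels so that $L(\bnu)\approx\hd S^{\zeta(\bnu)}$.
\item We have $[S^{\zeta(\bnu)}:L(\bmu)]=\dR_{\bnu,\bmu}$, for every choice of the RoCK block in \eqref{eq:dR}.
\end{enumerate}
\end{ThmA}

\begin{ThmB}
Let $\pi=(\bK,\bnu)$ be a root partition of $\omega$.
\begin{enumerate}
\item The module $S^{\zeta(\pi)}$ is indecomposable, and $\hd S^{\zeta(\pi)}\approx L(\pi)$. As $\pi$ varies, these heads therefore list the simple $R_\omega$-modules up to shift, without repetition.
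\item Every composition factor $L(\sigma)$ of $S^{\zeta(\pi)}$ has $\sigma\leq_{\rm bd}\pi$. The multiplicity of $L(\bK,\bmu)$ is $\dR_{\bnu,\bmu}$, and in particular that of $L(\pi)$ is one.
\item The module $S^{\zeta(\pi)}$ has a filtration with top layer $\bar\Delta(\pi)$, whose layers are the modules $\bar\Delta(\bK,\bmu)$, each occurring $\dR_{\bnu,\bmu}$ times.
\end{enumerate}
\end{ThmB}

Both are proved in \S\ref{sec:main}.

\begin{Example}
Take $e=2$ and $\alpha_0\succ\delta\succ\alpha_1$. Then $\zeta_1$ is a vertical domino with residue $1$ above residue $0$. For $d=2$ we may use the RoCK block with core $\rho=(1)$ and charge $0$. Here $\lambda((2))=(2,2,1)$ and $\lambda((1^2))=(1^5)$, and deleting $\rho$ leaves $\zeta((2))$ and $\zeta((1^2))$. In characteristic $2$, the module $S^{\zeta((2))}$ thus has a four-dimensional head $L((2))$ and a one-dimensional radical $L((1^2))$, just like the Specht module $S^{(2,2,1)}$ for the symmetric group.
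\end{Example}

\subsection{Core truncation in an arbitrary block}
The main step is the following statement, which involves neither the convex preorder nor RoCK blocks. It is part of Theorem~\ref{thm:trunc}.

\begin{ThmC}
Let $\lambda$ be any partition, with $e$-core $\rho$. Then $S^\lambda$ and $S^{\lambda/\rho}$ have isomorphic submodule lattices. As $\mu$ ranges over the $e$-restricted partitions in the block of $\lambda$, the heads of the modules $S^{\mu/\rho}$ are simple and pairwise non-isomorphic, even up to shift, and
\[
[S^{\lambda/\rho}:\hd S^{\mu/\rho}]=[S^\lambda:D^\mu].
\]
\end{ThmC}

Restriction gives an exact functor $\T$ taking $S^\lambda$ to $S^{\lambda/\rho}$, and the difficulty is to show that $\T$ kills no simple module. We do this by counting. The characters of the modules $S^{\lambda/\rho}$ record the result of applying lowering operators to the vector $\rho$ in Fock space. Among the lowering operators are $e-1$ families of Heisenberg generators, which act freely on $\rho$. The characters therefore span a space whose dimension is at least the number of simple modules in the block, so no simple module can be lost.

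\subsection{Relation to earlier work}
The strategy of truncating a RoCK block at its core is that of \cite{MNSS}. It goes back to Evseev \cite{Ev} and Evseev--Kleshchev \cite{EK}, and for RoCK blocks Theorem C is contained in \cite[Theorem E]{MNSS}. Our proof shortens the route taken in \cite{MNSS} at three points.
\begin{itemize}
\item There, simple modules are shown to survive truncation by constructing Gelfand--Graev words and proving a triangularity property for them \cite[\S5, \S7]{MNSS}. We use the dimension count just described.
\item There, heads and decomposition numbers are transported by way of a cellular structure on a skew cyclotomic KLR algebra \cite[\S7]{MNSS}. We compare submodules directly.
\item There, the shape and semicuspidality of $\lambda(\bnu)/\rho$ are obtained from the theory of cuspidal Kostant tilings in \cite{ADMPSS} and \cite[\S\S3--5]{MNSS}. We use one computation with beads and one linear form on the root lattice.
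\end{itemize}
Our use of the Mackey theorem is a module-theoretic form of the separability argument in \cite[\S7]{MNSS}, and our passage from Theorem A to Theorem B condenses the one in \cite[\S9]{MNSS}. No result of that paper is assumed. Its higher-level results and its regularization theorem are not treated here.

The Heisenberg operators are those of the Frenkel--Kac construction \cite{FK}, although we need only their commutation relations. Leclerc and Miyachi \cite{LM} studied RoCK blocks through Fock space, and our bead computation is in the spirit of Chuang and Kessar \cite{CK}. For arbitrary blocks, the closest result to Theorem C that we know is due to Munasinghe and Webster \cite{MW}. They give Morita equivalences between blocks and steadied quotients of KLRW algebras, and our linear form plays a role similar to their pressure function. A different construction of the modules $L(\bnu)$, through Schur algebras, is given by Kleshchev and Muth \cite{KMim} and extended by Murata \cite{Mur}.

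\section{Roots, partitions and Fock space}

\subsection{Colors}\label{ss:colors}
If $g:\ZZ\to\ZZ$ is a function with $g(x+e)-g(x)$ constant, then $\alpha_x\mapsto g(x)-g(x-1)$ defines a linear form $\partial g$ on $\ZZ I$, and $\partial g(\alpha(x,y])=g(y)-g(x)$.

\begin{Lemma}\label{lem:color}
There is a function $\chi:\ZZ\to\{0,\dots,e-1\}$, inducing a bijection on $\ZZ/e\ZZ$, such that for $x<y$,
\[
\alpha(x,y]\succ\delta\iff\chi(x)>\chi(y).
\]
Consequently, a sum of positive roots $\preceq\delta$ is a multiple of $\delta$ only if every summand is imaginary.
\end{Lemma}

\begin{proof}
If $\beta$ is real, then $\beta+\delta$ is real and lies between $\beta$ and $\delta$, so it is on the same side of $\delta$ as $\beta$. For distinct residues $i,j$ we may therefore write $i\to j$ if $\alpha(x,y]\succ\delta$ for one, and hence all, $x<y$ with residues $i,j$ respectively. For $x<y<z$, the root $\alpha(x,z]$ lies between $\alpha(x,y]$ and $\alpha(y,z]$. The case $z=x+e$ shows that exactly one of $i\to j$ and $j\to i$ holds, and the general case shows that $\to$ is transitive. So $\to$ is a total order, which gives $\chi$. For the last claim, $\partial\chi$ vanishes on $\delta$ and is positive on the roots $\prec\delta$.
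\end{proof}

We call $\chi(x)$ the \emph{color} of $x$. The residue of color $a$ is denoted $\theta_{e-a}$ in \cite{MNSS}.

\subsection{Partitions and beads}\label{ss:beads}
The \emph{node} $(r,c)\in\ZZ^2$ lies in row $r$ and column $c$, with rows numbered southward and columns eastward. Its \emph{diagonal} is $c-r$, its \emph{residue} is $c-r$ modulo $e$, and its \emph{content} is $\alpha_{c-r}$. The content of a set of nodes is the sum of their contents.

Fix a charge $\kappa\in\ZZ$, and identify a partition $\lambda$ with $\{(r,\kappa+c)\mid r\geq1,\ 1\leq c\leq\lambda_r\}$. A \emph{skew diagram} is a translate of a difference $\lambda/\mu$ of partitions $\mu\subseteq\lambda$. We call $\lambda$ \emph{$e$-restricted} if $\lambda_r-\lambda_{r+1}<e$ for all $r$.

The \emph{beads} of $\lambda$ are the elements of $B(\lambda)=\{\kappa+\lambda_r-r\mid r\geq1\}$, and the other integers are \emph{gaps}. A partition is an \emph{$e$-core} if $x-e$ is a bead whenever $x$ is. We use two standard facts; see \cite[\S2.7]{JK}.
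\begin{itemize}
\item[(B1)] Moving a bead from $x$ to a gap $y>x$ adds a ribbon with one node on each of the diagonals $x+1,\dots,y$. For $x<z<y$, the step from diagonal $z$ to diagonal $z+1$ goes north if $z$ is a bead, and east otherwise. The node on diagonal $y$ is in row $k$, where $y$ is the $k$th largest bead after the move.
\item[(B2)] For an $e$-core $\rho$ and $d\geq0$, let $\Par(\rho,d)$ be the set of partitions of content $\cont(\rho)+d\delta$. These are the partitions obtained from $\rho$ by $d$ bead moves of the form $x\mapsto x+e$. They all contain $\rho$, and they are in bijection with the $e$-multipartitions of $d$.
\end{itemize}

\subsection{Cores as minima of linear forms}\label{ss:phi}
For the rest of this section, let $\rho$ be an $e$-core of content $\omega$. Define $f:\ZZ\to\ZZ$ by $f(m+ek)=k$, whenever $m$ is the largest bead of $\rho$ in its residue class and $k\in\ZZ$. Thus $x\in B(\rho)$ if and only if $f(x)\leq0$. Put $\varphi=\partial f$, so that $\varphi(\delta)=1$.

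\begin{Lemma}\label{lem:phi}
We have $\varphi(\cont\lambda)>\varphi(\omega)$ for every partition $\lambda\neq\rho$. In particular:
\begin{enumerate}
\item $\rho$ is the only partition of content $\omega$;
\item no partition has content $\omega-k\delta$ with $k>0$;
\item if $\omega-\gamma$ and $\omega+\gamma$ are both contents of partitions, then $\gamma=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Adding a node on diagonal $z$ moves a bead from $z-1$ to $z$, and adds $f(z)-f(z-1)$ to the value of $\varphi$ on the content. Hence
\[
\varphi(\cont\lambda)-\varphi(\omega)=\sum_{x\in B(\lambda)\setminus B(\rho)}f(x)-\sum_{x\in B(\rho)\setminus B(\lambda)}f(x).
\]
For $\lambda\neq\rho$ the first sum is nonempty with positive terms, and the second has no positive terms.
\end{proof}

Let $p(d)$ be the number of $(e-1)$-multipartitions of $d$. The next count is classical.

\begin{Lemma}\label{lem:count}
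Exactly $p(d)$ partitions in $\Par(\rho,d)$ are $e$-restricted.
\end{Lemma}

\begin{proof}
Call this number $n_d$, and put $P(q)=\prod_{k\geq1}(1-q^k)^{-1}$. Each partition is uniquely a rowwise sum $\mu+e\sigma$ of partitions with $\mu$ $e$-restricted, and its content is $\cont(\mu)+|\sigma|\delta$. By (B2) and Lemma~\ref{lem:phi}(ii), we get $P(q)\sum_{d\geq0}n_dq^d=P(q)^e$.
\end{proof}

\subsection{A dimension count in Fock space}
For $\beta\in\ZZ_{\geq0}I$, let $I^\beta$ be the set of words $\bi=i_1\cdots i_n$ in the residues with $\alpha_{i_1}+\dots+\alpha_{i_n}=\beta$. For a skew diagram $\tau$, let $n(\bi,\tau)$ be the number of standard $\tau$-tableaux with residue sequence $\bi$.

The \emph{Fock space} is the complex vector space with basis the partitions. The affine Lie algebra $(\mathfrak{sl}_e(\CC)\otimes\CC[t^{\pm1}])\oplus\CC C$ acts on it, with $C$ acting as $1$. The Chevalley generator $F_i$ sends a partition to the sum of those obtained by adding a node of residue $i$, and $E_i$ likewise removes such a node. See \cite{LLT} for this action and \cite[Chapter 7]{Kac} for the loop realization.

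\begin{Lemma}\label{lem:rank}
The matrix $\big(n(\bi,\lambda/\rho)\big)$, with rows indexed by $\bi\in I^{d\delta}$ and columns by $\lambda\in\Par(\rho,d)$, has rank at least $p(d)$ over $\CC$.
\end{Lemma}

\begin{proof}
Row $\bi$ lists the coordinates of $F_{\bi}\rho$, where $F_{\bi}=F_{i_n}\cdots F_{i_1}$. So we need $p(d)$ independent vectors in the span of the $F_{\bi}\rho$.

Let $h_1,\dots,h_{e-1}$ be a basis of the traceless diagonal matrices, orthonormal for the trace form, and put $h_a(k)=h_a\otimes t^k$. As operators on Fock space,
\[
[h_a(k),h_b(l)]=k\,\delta_{a,b}\,\delta_{k,-l}.
\]
For $k>0$, the element $h_a(-k)$ lies in the root space of $-k\delta$, so it is a linear combination of the $F_{\bi}$ with $\bi\in I^{k\delta}$. Similarly $h_a(k)$ lowers contents by $k\delta$, so it kills $\rho$ by Lemma~\ref{lem:phi}(ii). Thus, for a polynomial $Q$ in the commuting operators $h_b(-l)$ with $l>0$, we have
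\[
h_a(k)\,Q\rho=k\,\frac{\partial Q}{\partial h_a(-k)}\,\rho\qquad(k>0).
\]
A nonzero polynomial has an iterated derivative which is a nonzero constant, so $Q\neq0$ implies $Q\rho\neq0$. Hence the $p(d)$ vectors
\[
\prod_{a=1}^{e-1}\ \prod_{r\,:\,\nu^{(a)}_r>0}h_a(-\nu^{(a)}_r)\cdot\rho\qquad(\bnu\text{ an $(e-1)$-multipartition of }d)
\]
are linearly independent, and they lie in the required span.
\end{proof}

\section{RoCK cores and imaginary skew diagrams}

\subsection{Ribbons and dilations}\label{ss:zeta}
The following diagrams are those of \cite{ADMPSS} and \cite[\S9]{MNSS}. They matter only up to residue-preserving translation.

\begin{Definition}\label{def:zeta}
Suppose that $\beta=\alpha(x,y]$ is real or equal to $\delta$. Let $\zeta(x,y]$ be the ribbon with one node on each diagonal $x+1,\dots,y$, in which the step from diagonal $z$ to diagonal $z+1$ goes north if $\alpha(x,z]\succ\beta$, and east otherwise.
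\begin{enumerate}
\item If $\beta$ is real, put $\zeta(\beta)=\zeta(x,y]$.
\item If $x$ has color $a$, put $\zeta_a=\zeta(x,x+e]$. By Lemma~\ref{lem:color}, its step from diagonal $z$ goes north exactly when $\chi(z)<a$. Thus $\zeta_a$ has $a+1$ rows.
\item The \emph{$a$-dilation} of a partition $\nu$ is
\[
\dil_a(\nu)=\bigcup_{r\geq1,\ 1\leq c\leq\nu_r}\big(\zeta_a+(r-1)(a+1,\,a+1-e)+(c-1)(-a,\,e-a)\big).
\]
\item Put $\zeta(\bnu)=(\dil_1(\nu^{(1)})\mid\dots\mid\dil_{e-1}(\nu^{(e-1)}))$. For $\pi=(\bK,\bnu)$ with $\bK$ as in \eqref{eq:K}, put
\[
\zeta(\pi)=\big(\zeta(\beta_1)^{K_1}\mid\dots\mid\zeta(\beta_s)^{K_s}\mid\zeta(\bnu)\mid\zeta(\beta_{s+1})^{K_{s+1}}\mid\dots\mid\zeta(\beta_t)^{K_t}\big),
\]
where exponents indicate repeated components.
\end{enumerate}
\end{Definition}

\subsection{RoCK cores}\label{ss:rock}
Let $d\geq1$. For an $e$-core $\rho$, write $m_a$ for its largest bead of color $a$. We call $\rho$ \emph{$d$-RoCK} if
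\begin{equation}\label{eq:rock}
m_b-m_a>e(d-1)\qquad\text{whenever }b<a.
\end{equation}
This is the condition $d\leq\mathrm{cap}^\theta_\delta(\rho,\kappa)$ of \cite{MNSS}. The RoCK blocks in \eqref{eq:dR} are the blocks $\Par(\rho,d)$ with $\rho$ $d$-RoCK. Such cores exist in every charge: start with any core and replace each $m_a$ by $m_a+en(e-1-2a)$ with $n$ large. These shifts sum to zero, so they preserve the charge.

For the rest of this section, let $\rho$ be a $d$-RoCK core of content $\omega$.

\begin{Lemma}\label{lem:noroot}
If $\beta\succ\delta$ is a root of height at most $ed$, then no partition has content $\omega+\beta$.
\end{Lemma}

\begin{proof}
We may write $\beta=\alpha(m_a,y]$ for some $a$, and then $y$ has a color $b<a$. Now $y\leq m_a+ed<m_b+e$, so $y\leq m_b$. Hence $\varphi(\beta)=f(y)-f(m_a)\leq0$, and Lemma~\ref{lem:phi} applies.
\end{proof}

Given an $(e-1)$-multipartition $\bnu$ of $d$, put $\nu^{(0)}=\varnothing$, and let $\lambda(\bnu)\in\Par(\rho,d)$ be the partition with beads
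\begin{equation}\label{eq:beads}
m_a+e(\nu^{(a)}_r-r+1)\qquad(0\leq a\leq e-1,\ r\geq1).
\end{equation}

\begin{Proposition}\label{prop:shape}\leavevmode
\begin{enumerate}
\item The map $\bnu\mapsto\lambda(\bnu)$ is a bijection onto the $e$-restricted partitions in $\Par(\rho,d)$.
\item The diagram $\lambda(\bnu)/\rho$ is the union of residue-preserving translates of $\dil_1(\nu^{(1)}),\dots,\dil_{e-1}(\nu^{(e-1)})$, each lying strictly northeast of the later ones.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) If $\lambda(\bnu)$ is not $e$-restricted, then some bead $y$ is immediately preceded by $e$ gaps. One of them has color $0$, so $y>m_0+e$. This is impossible, since beads of color $0$ are at most $m_0$, and beads of color $a>0$ are at most $m_a+ed<m_0+e$. The map is injective, so it is bijective by Lemma~\ref{lem:count}.

(ii) Build $\bnu$ one node at a time. Adding the node in row $r$ and column $c$ of $\nu^{(a)}$ moves a bead from $x=m_a+e(c-r)$ to $x+e$, and so adds a ribbon. Let $\ell_a$ be the number of nonzero rows of $\nu^{(a)}$, and put
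\[
u_a=m_a+e(1-\ell_a),\qquad v_a=m_a+e\nu^{(a)}_1.
\]
Every move of color $a$ has $u_a\leq x<x+e\leq v_a$. At every stage, the integers of color $a$ less than $u_a$ are beads, and those greater than $v_a$ are gaps. For $b<a$ we have $\ell_b+\nu_1^{(a)}\leq d$, so \eqref{eq:rock} gives
\begin{equation}\label{eq:sep}
v_a<u_b\qquad(b<a).
\end{equation}
Thus an integer strictly between $x$ and $x+e$ is a bead exactly when its color is less than $a$. By (B1), the added ribbon is a residue-preserving translate of $\zeta_a$.

To locate this ribbon, we count the beads $\geq x+e$ after the move. There are $r$ of color $a$, and none of any color greater than $a$. For $b<a$, all moves of color $b$ take place beyond $x+e$ by \eqref{eq:sep}. So the number of color $b$ is the same as for $\rho$, namely $\lfloor(m_b-x)/e\rfloor$. By (B1), the northeast end of the ribbon is
\[
\text{in row}\quad r-a(c-r)+\sum_{b<a}\Big\lfloor\frac{m_b-m_a}{e}\Big\rfloor\quad\text{and on diagonal}\quad m_a+e(c-r+1).
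\]
Increasing $r$ by one translates this node by $(a+1,a+1-e)$, and increasing $c$ by one translates it by $(-a,e-a)$. The ribbons of color $a$ therefore form a translate of $\dil_a(\nu^{(a)})$.

This translate occupies the diagonals $u_a+1,\dots,v_a$. By \eqref{eq:sep}, any two of the translates are separated by a diagonal which misses $\lambda(\bnu)/\rho$. In a skew diagram, the nodes on the higher side of an empty diagonal are strictly northeast of those on the lower side, which completes the proof.
\end{proof}

Recall that $\bmu\trianglelefteq\bnu$ means that, for all $a$ and $k$,
\begin{equation}\label{eq:dom}
\sum_{b<a}|\mu^{(b)}|+\sum_{r\leq k}\mu^{(a)}_r\ \leq\ \sum_{b<a}|\nu^{(b)}|+\sum_{r\leq k}\nu^{(a)}_r.
\end{equation}

\begin{Lemma}\label{lem:dom}
Let $\bmu,\bnu$ be $(e-1)$-multipartitions of $d$, and suppose that $\rho$ is $2d$-RoCK. If $\lambda(\bmu)\trianglelefteq\lambda(\bnu)$, then $\bmu\trianglelefteq\bnu$.
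\end{Lemma}

\begin{proof}
Label the bead \eqref{eq:beads} by $(a,r)$. It suffices to prove \eqref{eq:dom} for $1\leq k\leq d$. Let $X$ be the set of labels of those beads of $\lambda(\bnu)$ which are at least as large as the bead $(a,k)$. These are its $|X|$ largest beads. By dominance, their sum is at least the sum of any $|X|$ beads of $\lambda(\bmu)$. Using the beads with the same labels gives
\[
\sum_{(b,r)\in X}\mu^{(b)}_r\leq\sum_{(b,r)\in X}\nu^{(b)}_r.
\]
Only labels with $r\leq d$ contribute. Such a bead $(b,r)$ lies in $[m_b-e(d-1),\,m_b+ed]$, and since $\rho$ is $2d$-RoCK these intervals are disjoint and decrease with $b$. So, for $r\leq d$, we have $(b,r)\in X$ exactly when $b<a$, or $b=a$ and $r\leq k$. The displayed inequality is therefore \eqref{eq:dom}.
\end{proof}

\section{KLR algebras}

This section states the results on KLR algebras that we quote. All of them predate \cite{MNSS} and are also used there.

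\subsection{Induction and restriction}
The identity of $R_\beta$ is a sum of orthogonal idempotents $1_{\bi}$, for $\bi\in I^\beta$. The \emph{character} of an $R_\beta$-module $M$ is the vector $\ch M=(\dim1_{\bi}M)_{\bi}\in\CC^{I^\beta}$, and $\bi$ is a \emph{word of $M$} if $1_{\bi}M\neq0$.

Concatenation embeds $R_\omega\otimes R_\beta$ in $R_{\omega+\beta}$, with identity $1_{\omega,\beta}=\sum_{\bi\in I^\omega,\,\bi'\in I^\beta}1_{\bi\bi'}$. The restriction functor $\Res_{\omega,\beta}M=1_{\omega,\beta}M$ is exact and has an exact left adjoint $\Ind_{\omega,\beta}$. We write $M\circ N=\Ind_{\omega,\beta}(M\boxtimes N)$. The same holds for more factors, giving the functors $\Ind_{\bK}$ and $\Res_{\bK}$. We need one case of the Mackey theorem.

\begin{Theorem}[{\cite[Proposition 2.18]{KL}}]\label{thm:mackey}
Let $M$ be an $R_\omega$-module and $N$ an $R_\beta$-module. Suppose that there is no $\gamma\neq0$ for which $\Res_{\omega-\gamma,\gamma}M$ and $\Res_{\gamma,\beta-\gamma}N$ are both nonzero. Then the natural map $M\boxtimes N\to\Res_{\omega,\beta}(M\circ N)$ is an isomorphism.
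\end{Theorem}

\subsection{Skew Specht modules}\label{ss:specht}
Let $\tau$ be a skew diagram or a tuple of skew diagrams. The (row) skew Specht module $S^\tau$ is defined by a presentation \cite{KMR,Muth}. It has one generator, which is killed by the polynomial generators of the KLR algebra, and whose word is read along the successive rows of the successive components of $\tau$. There is also a row relation for each pair of horizontally adjacent nodes, and a Garnir relation, involving the two rows concerned, for each pair of vertically adjacent nodes. The presentation is unchanged by residue-preserving translation.

Suppose that $\tau=(\tau_1\mid\dots\mid\tau_k)$, or that $\tau$ is a union of skew diagrams $\tau_1,\dots,\tau_k$, each strictly northeast of the later ones. Then
\begin{equation}\label{eq:prod}
S^\tau\approx S^{\tau_1}\circ\dots\circ S^{\tau_k}.
\end{equation}
Indeed, the row reading passes through the $\tau_j$ in turn, and each row or Garnir relation involves only one $\tau_j$, so the two sides have the same presentation (compare \cite[Theorem 8.2]{KMR}).

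\begin{Theorem}[{\cite[Theorems 5.1 and 5.13]{Muth}}]\label{thm:skew}\leavevmode
\begin{enumerate}
\item For a skew diagram $\tau$, we have $\dim1_{\bi}S^\tau=n(\bi,\tau)$.
\item For a partition $\lambda$ of content $\omega+\beta$, the module $\Res_{\omega,\beta}S^\lambda$ has a filtration whose layers are, up to shift, the modules $S^\mu\boxtimes S^{\lambda/\mu}$, one for each partition $\mu\subseteq\lambda$ of content $\omega$.
\end{enumerate}
\end{Theorem}

Let $R^\Lambda_\beta$ be the level one cyclotomic quotient of $R_\beta$ for $\Lambda=\Lambda_\kappa$. The next theorem is from \cite{HM,KMR}; see \cite{Li,EM} for arbitrary fields.

\begin{Theorem}\label{thm:cell}
The algebra $R^\Lambda_\beta$ is graded cellular, and its cell modules are, up to shift, the $S^\lambda$ with $\cont\lambda=\beta$. Its simple modules are the heads $D^\mu=\hd S^\mu$ with $\mu$ $e$-restricted, and these are distinct up to shift. We have $[S^\mu:D^\mu]=1$, and $[S^\lambda:D^\mu]\neq0$ only if $\mu\trianglelefteq\lambda$.
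\end{Theorem}

\subsection{Classification of simple modules}\label{ss:class}
Let $\beta$ be a real root or $\delta$. An $R_{k\beta}$-module $M$ is \emph{semicuspidal} if, whenever $\Res_{\gamma,\gamma'}M\neq0$ with $\gamma,\gamma'\neq0$, the element $\gamma$ is a sum of positive roots $\preceq\beta$ and $\gamma'$ is a sum of positive roots $\succeq\beta$. It is \emph{cuspidal} if $k=1$ and this holds with strict inequalities. As restriction is exact, a module is semicuspidal if all its composition factors are.

\begin{Theorem}[{\cite[Theorem 4.1]{Kl}, \cite[Theorem 6.8]{KMst}; see also \cite{McN,TW}}]\label{thm:class}
Up to shift, there is one simple cuspidal $R_\beta$-module $L(\beta)$ for each real root $\beta$, and there are $p(d)$ simple semicuspidal $R_{d\delta}$-modules. For any labeling $L(\bnu)$ of the latter, the following hold.
\begin{enumerate}
\item Each $\bar\Delta(\pi)$ has a simple head $L(\pi)$. As $\pi$ ranges over the root partitions of $\omega$, these list the simple $R_\omega$-modules up to shift, without repetition.
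\item The module $L(\bK,\bnu)$ occurs once in $\bar\Delta(\bK,\bnu)$, and every other composition factor $L(\bK',\bmu)$ has $\bK'<_{\rm b}\bK$.
\item We have $\Res_{\bK}L(\bK,\bnu)\approx L(\bnu)_{\bK}$.
\end{enumerate}
\end{Theorem}

The last quoted result concerns real roots, and is needed only for Theorem B.

\begin{Theorem}[{\cite[\S8]{ADMPSS}}]\label{thm:real}
For each real root $\beta$, we have $S^{\zeta(\beta)}\approx L(\beta)$.
\end{Theorem}

\section{Core truncation}\label{sec:trunc}

In this section $\rho$ is an arbitrary $e$-core of content $\omega$, $d\geq0$, and $H=R^\Lambda_{\omega+d\delta}$. By Lemma~\ref{lem:phi}(i) and Theorem~\ref{thm:cell}, $R^\Lambda_\omega$ is a unital cellular algebra with a single cell, so it is the matrix algebra $\End_\Bbbk(S^\rho)$. For an $H$-module $M$, the cyclotomic relation shows that $R_\omega$ acts on $\Res_{\omega,d\delta}M$ through $R^\Lambda_\omega$. Hence
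\begin{equation}\label{eq:T}
\Res_{\omega,d\delta}M\cong S^\rho\boxtimes\T M,\qquad\text{where}\quad\T M:=\Hom_{R_\omega}(S^\rho,\Res_{\omega,d\delta}M).
\end{equation}
Here $\Hom$ includes maps of all degrees. This defines an exact functor $\T$ from $H$-modules to $R_{d\delta}$-modules. The next result contains Theorem C.

\begin{Theorem}\label{thm:trunc}
Let $\lambda$ range over $\Par(\rho,d)$, and $\mu$ over its $e$-restricted members.
\begin{enumerate}
\item We have $\T S^\lambda\approx S^{\lambda/\rho}$.
\item The characters of the modules $\T D^\mu$ are linearly independent.
\item For any $H$-module $M$, the map $M'\mapsto\T M'$ is an isomorphism from the lattice of submodules of $M$ to that of $\T M$.
\item The modules $\T D^\mu\approx\hd S^{\mu/\rho}$ are simple and distinct up to shift, and $[S^{\lambda/\rho}:\T D^\mu]=[S^\lambda:D^\mu]$.
\end{enumerate}
\end{Theorem}

\begin{proof}
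(i) By Lemma~\ref{lem:phi}(i), the filtration in Theorem~\ref{thm:skew}(ii) has the single layer $S^\rho\boxtimes S^{\lambda/\rho}$.

(ii) By (i) and exactness, $\ch S^{\lambda/\rho}=\sum_\mu[S^\lambda:D^\mu]\ch\T D^\mu$. By Theorem~\ref{thm:skew}(i), the vectors $\ch S^{\lambda/\rho}$ are the columns of the matrix in Lemma~\ref{lem:rank}. So the vectors $\ch\T D^\mu$ span a space of dimension at least $p(d)$. By Lemma~\ref{lem:count} there are exactly $p(d)$ of them, so they are independent.

(iii) By (ii), $\T$ kills no simple module, and hence no nonzero module. If $M',M''$ are submodules of $M$ with $\T M'\subseteq\T M''$, then $\T$ kills $(M'+M'')/M''$, so $M'\subseteq M''$. It remains to show that each submodule $N$ of $\T M$ has the form $\T M'$.

Suppose that $\Res_{\omega-\gamma,\gamma}S^\rho$ and $\Res_{\gamma,d\delta-\gamma}N$ are both nonzero. By \eqref{eq:T}, $M$ then has a word with initial segments of contents $\omega-\gamma$ and $\omega+\gamma$. Each composition factor of $M$ is a quotient of some $S^\lambda$, so this word is the residue sequence of a standard $\lambda$-tableau. Thus $\omega-\gamma$ and $\omega+\gamma$ are contents of partitions, and $\gamma=0$ by Lemma~\ref{lem:phi}(iii). Theorem~\ref{thm:mackey} now gives $\Res_{\omega,d\delta}(S^\rho\circ N)=S^\rho\boxtimes N$.

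Let $M'$ be the image of the map $S^\rho\circ N\to M$ adjoint to the inclusion $S^\rho\boxtimes N\subseteq\Res_{\omega,d\delta}M$. By exactness of restriction, $\Res_{\omega,d\delta}M'=S^\rho\boxtimes N$, so $\T M'=N$.

(iv) By (iii), $\T$ preserves simplicity and takes the unique maximal submodule of $S^\mu$ to the unique maximal submodule of $\T S^\mu$. The modules $\T D^\mu$ are distinct by (ii). Applying $\T$ to a composition series of $S^\lambda$ gives the multiplicities.
\end{proof}

\begin{Remark}
Although we do not need it, the Morita equivalence of \cite[Theorem E]{MNSS} follows, and holds for every core. Put $\varepsilon=1_{\omega,d\delta}$, and let $A$ be the image of $R_\omega\otimes R_{d\delta}$ in $\varepsilon H\varepsilon$. By (iii) applied to $H\varepsilon$, we have $A=\varepsilon M'$ for a submodule $M'\subseteq H\varepsilon$. As $M'$ contains $\varepsilon$, we get $A=\varepsilon H\varepsilon$. Being a quotient of $\End_\Bbbk(S^\rho)\otimes R_{d\delta}$, the algebra $A$ is a matrix algebra over the image of $R_{d\delta}$, which is the skew cyclotomic algebra $R^{\Lambda/\omega}_{d\delta}$. Since $\varepsilon$ kills no simple $H$-module, $\T$ is an equivalence from $H$-modules to $R^{\Lambda/\omega}_{d\delta}$-modules.
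\end{Remark}

\section{Semicuspidal and simple modules}\label{sec:main}

\subsection{Imaginary semicuspidal modules}
We now apply Theorem~\ref{thm:trunc} to a RoCK core.

\begin{proof}[Proof of Theorem A]
Let $\rho$ be any $d$-RoCK core, and put $\omega=\cont\rho$. By Proposition~\ref{prop:shape}(ii) and \eqref{eq:prod},
\[
S^{\zeta(\bnu)}\approx S^{\lambda(\bnu)/\rho}.
\]
By Proposition~\ref{prop:shape}(i) and Theorem~\ref{thm:trunc}(iv), these $p(d)$ modules have distinct simple heads, and
\[
[S^{\zeta(\bnu)}:\hd S^{\zeta(\bmu)}]=[S^{\lambda(\bnu)}:D^{\lambda(\bmu)}].
\]
There are exactly $p(d)$ simple semicuspidal $R_{d\delta}$-modules, so it remains only to show that $S^{\lambda(\bnu)/\rho}$ is semicuspidal.

Let $L$ be a composition factor, and let $\bK$ be the Kostant partition of $d\delta$ attached to it by Theorem~\ref{thm:class}(i). Suppose that $\bK$ involves a root $\succ\delta$, so that $\beta_1\succ\delta$. By Theorem~\ref{thm:class}(iii), some word of $L$ begins with a word of $L(\beta_1)$. This word of $L$ is the residue sequence of a standard $\lambda(\bnu)/\rho$-tableau, so some partition has content $\omega+\beta_1$. That contradicts Lemma~\ref{lem:noroot}. Thus all roots in $\bK$ are $\preceq\delta$, and Lemma~\ref{lem:color} forces $\bK=(\delta^d)$. Hence $L$ is semicuspidal, as required.
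\end{proof}

\subsection{Arbitrary root partitions}
By Theorem A(iii), the numbers $\dR_{\bnu,\bmu}$ do not depend on the $d$-RoCK core, so we may compute them using a $2d$-RoCK core. Theorem~\ref{thm:cell} and Lemma~\ref{lem:dom} then give
\begin{equation}\label{eq:tri}
\dR_{\bnu,\bnu}=1,\qquad\text{and}\qquad\dR_{\bnu,\bmu}\neq0\ \Longrightarrow\ \bmu\trianglelefteq\bnu.
\end{equation}
For $d=0$ we have $S^{\zeta(\varnothing)}=L(\varnothing)=\Bbbk$, and Theorem A and \eqref{eq:tri} hold trivially.

\begin{proof}[Proof of Theorem B]
By \eqref{eq:prod} and Theorem~\ref{thm:real},
\[
S^{\zeta(\pi)}\approx\Ind_{\bK}\big(S^{\zeta(\bnu)}\big)_{\bK}.
\]
The functor $N\mapsto\Ind_{\bK}N_{\bK}$ is exact and takes $L(\bmu)$ to a shift of $\bar\Delta(\bK,\bmu)$. Applying it to a composition series of $S^{\zeta(\bnu)}$ and using Theorem A proves (iii). Part (ii) follows from (iii), Theorem~\ref{thm:class}(ii) and \eqref{eq:tri}.

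For (i), a simple quotient of $S^{\zeta(\pi)}$ is a quotient of some layer of the filtration, so it has the form $L(\bK,\bmu)$. Adjunction and Theorem~\ref{thm:class}(iii) give a nonzero map
\[
\big(S^{\zeta(\bnu)}\big)_{\bK}\longrightarrow\Res_{\bK}L(\bK,\bmu)\approx L(\bmu)_{\bK}.
\]
Over the tensor factor $R_{d\delta}$, the source is a direct sum of shifts of $S^{\zeta(\bnu)}$, and the target is a direct sum of shifts of $L(\bmu)$. So $L(\bmu)$ is a quotient of $S^{\zeta(\bnu)}$, and $\bmu=\bnu$ by Theorem A. Thus $L(\pi)$ is the only simple quotient of $S^{\zeta(\pi)}$. It has multiplicity one by (ii), so $\hd S^{\zeta(\pi)}\approx L(\pi)$. In particular $S^{\zeta(\pi)}$ is indecomposable, and Theorem~\ref{thm:class}(i) gives the last assertion of (i).
\end{proof}

\section*{Index of notation}

\noindent
\begin{tabular}{@{}p{3.9cm}p{10cm}l@{}}
$\alpha(x,y]$ & the root $\alpha_{x+1}+\dots+\alpha_y$ & \S\ref{ss:cusp}\\
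$N_{\bK}$, $\bar\Delta(\pi)$, $L(\pi)$ & parabolic, proper standard and simple modules & \S\ref{ss:cusp}\\
$\dR_{\bnu,\bmu}$ & a decomposition number of a RoCK block & \S\ref{ss:main}\\
$\chi(x)$ & the color of the integer $x$ & \S\ref{ss:colors}\\
$\Par(\rho,d)$ & the partitions of content $\cont(\rho)+d\delta$ & \S\ref{ss:beads}\\
$\varphi$ & the linear form minimized at the core $\rho$ & \S\ref{ss:phi}\\
$p(d)$ & the number of $(e-1)$-multipartitions of $d$ & \S\ref{ss:phi}\\
$\zeta(\beta)$, $\zeta_a$, $\zeta(\bnu)$, $\zeta(\pi)$ & ribbons and the diagrams built from them & \S\ref{ss:zeta}\\
$m_a$ & the largest bead of color $a$ in $\rho$ & \S\ref{ss:rock}\\
$\lambda(\bnu)$ & the $e$-restricted RoCK partition indexed by $\bnu$ & \S\ref{ss:rock}\\
$\T$ & the core truncation functor & \S\ref{sec:trunc}
\end{tabular}

\end{document}
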